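\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\con}{\mathrm{con}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\case}[1]{\medskip\noindent\framebox{#1.}}
\numberwithin{equation}{section}

\title{Van der Waerden's Problem in the Small Box Model\\ over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f=y^n+\sum_{i<n}a_i(x)y^i$, where the $a_i\in\F_q[x]$ are independent and uniform of degree at most $d$. We keep $q,d$ fixed and let $n\to\infty$. For every $q$ and every $d\ge4$ we prove that the Galois group of $f$ differs from $S_n$ with probability $q^{-d}+(c_{q,d}+o(1))q^{-n}$, with an explicit $c_{q,d}>0$. Both terms come from reducible polynomials, so this is a large degree analog of van der Waerden's conjecture in its asymptotic form. For all $q$ and all $d\ge1$ we show that at most $X^{3/4+o(1)}$ of the $X=q^{(d+1)n}$ polynomials in the family are irreducible with a Galois group other than $S_n$. We also determine the asymptotic probability of an atypical Galois group in the reducible case, for $d\ge4$. All results are unconditional.
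\end{abstract}

\section{Introduction and main results}

A random polynomial of degree $n$ over a global field is expected to have Galois group $S_n$, and most exceptions are expected to be reducible. How precisely this is known depends on the model.

In the large box model over $\mathbb Z$ the degree is fixed and the coefficients are uniform in $[-H,H]$. Van der Waerden \cite{VDW36} conjectured that the group differs from $S_n$ with probability $O(H^{-1})$, which for $n\ge3$ is the order of the probability of reducibility. Bhargava \cite{Bha25} proved this.

In the small box model the coefficients stay bounded and $n\to\infty$. For many coefficient distributions over $\mathbb Z$ the group contains $A_n$ with high probability \cite{BaKo20,BKK23} (see also \cite{BrVa19}, which assumes the Extended Riemann Hypothesis). Blachar, Breuillard and Kozma \cite{BBK26} recently showed that $A_n$ has probability $O(1/\log n)$ when the coefficients have large enough entropy.

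The present work concerns the small box model over $\F_q(x)$, introduced by Entin and Popov \cite{EnPo23}. Fix a prime power $q$ and $d\ge1$, and draw $f$ uniformly from
$$\cF_{d,n}=\bigl\{y^n+a_{n-1}(x)y^{n-1}+\ldots+a_0(x):\ a_i\in\F_q[x],\ \deg a_i\le d\bigr\}.$$
Let $G_f$ be the Galois group of $f$ over $\F_q(x)$. We count inseparable $f$ among those with $G_f\neq S_n$. Write $\con_x(f)\in\F_q[y]$ for the monic GCD of the coefficients of $f$ as a polynomial in $x$. It is nontrivial with probability exactly $q^{-d}$, and then $G_f\ne S_n$ for $n\ge3$.

Entin and Popov proved that $\P(G_f\supset A_n\mid f\text{ irreducible})\to1$. For odd $q$ they obtained $S_n$ under a form of the Chowla conjecture. Entin \cite{Ent24} removed the conjecture, still for odd $q$, by showing that the discriminant is a constant times a square with probability $O(n^{-1/3}\log^2n)$. Our first result gives the true rate of convergence together with its constant. Put
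$$c_{q,d}=\frac{(1-q^{-1})(1-q^{1-d})}{q^{d-2}-1}\quad(d\ge3),\qquad \theta_d=\min\Bigl(2,\frac{d+1}4\Bigr),$$
and note that $\theta_d>1$ for $d\ge4$.

\begin{thm}\label{thm:vdw}
Let $q$ be any fixed prime power and $d\ge4$ a fixed integer. Then as $n\to\infty$
$$\P(G_f\ne S_n)=\frac1{q^d}+\frac{c_{q,d}}{q^n}+O\bigl(q^{-\theta_dn+o(n)}\bigr).$$
For $d=3$ we have $\P(G_f\neq S_n)=q^{-3}+q^{-n+o(n)}$.
\end{thm}

The main input is the following bound. It saves a power of $|\cF_{d,n}|$ which depends neither on $d$ nor on the characteristic.

\begin{thm}\label{thm:main}
Let $q$ be any fixed prime power and $d\ge1$ a fixed integer. Then as $n\to\infty$
$$\P(G_f\ne S_n\mid f\text{ is irreducible})\le q^{-(d+1)n/4+o(n)}.$$
The same bound holds for the Galois group over $\Fb_q(x)$.
\end{thm}

\begin{rem}
We do not obtain an asymptotic formula for the second term when $d\le3$, nor its exponent when $d\le2$. We also do not determine the best constant in place of $1/4$ in Theorem \ref{thm:main}. It is at most $1/2$. Indeed, for even $n\ge4$ and irreducible $g\in\cF_{d,n/2}$, the polynomial $f=g(x,y^2+y)$ has $G_f\ne S_n$, and it is irreducible unless $f=\pm h(x,y)h(x,-1-y)$ with $h\in\cF_{\lfloor d/2\rfloor,n/2}$.
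\end{rem}

Next we allow nontrivial content. Write $f=c(y)g(x,y)$ with $c=\con_x(f)$, and let $C$ be the cyclic Galois group of the splitting field of $c$ over $\F_q$. For odd $q$, the splitting field of $f$ has group $C\times S_{\deg_yg}$ with limit probability $1$ \cite{EnPo23,Ent24}.

\begin{thm}\label{thm:red}
Let $q$ be any fixed prime power and $d\ge4$ a fixed integer. The probability that the splitting field of $f$ over $\F_q(x)$ fails to be Galois with group isomorphic to $C\times S_{\deg_yg}$ is
$$\frac{1-q^{-1}}{q^{d-2}-1}\,q^{-n}+O\bigl(q^{-\theta_dn+o(n)}\bigr).$$
\end{thm}

As in \cite{Bha25}, we start from the fact that a primitive group other than $S_n$ contains no transposition. Every ramification point of the curve $f=0$ over the $x$-line is then a singular point, a flex or a point of bitangency. A vertical bitangent has three parameters and imposes four linear conditions on $f$, and this is the source of the exponent $3/4$. The work lies in justifying this count for points of very large degree, for dependent conditions, and for points of high multiplicity.

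We separate points by degree as in Poonen's sieve \cite{Poo04}. However, we do not vary $f$ by $p$-th powers as in \cite{Poo04,Ent24}, since that moves only a fraction $1/p$ of the coefficients. We use strings of consecutive Frobenius conjugates, in the manner of Moore determinants, together with B\'ezout's theorem. The descent step in Lemma \ref{lem:slope} is modeled on a standard argument about Harder--Narasimhan filtrations of Drinfeld's shtukas.

Section \ref{sec:prelim} sets up notation and deals with reducible and imprimitive polynomials. Section \ref{sec:defects} reduces the count of polynomials without a transposition to two propositions. The first is proved in Sections \ref{sec:count} and \ref{sec:locate}, and the second in Section \ref{sec:lines}. Theorems \ref{thm:vdw} and \ref{thm:main} are deduced in Section \ref{sec:galois}, and Theorem \ref{thm:red} in Section \ref{sec:red}.

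\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Implied constants and rates of convergence depend only on $q$ and $d$, and $n$ is assumed large. We write $\Fb=\Fb_q$, and $\deg\alpha=[\F_q(\alpha):\F_q]$ for $\alpha\in\Fb$. Partial derivatives are written $h_x,h_y$. On an algebraically closed field $\Omega\supset\F_q$ we let $\sigma$ be the automorphism $a\mapsto a^q$. It acts on the coordinates of points and on the coefficients of polynomials. Orbits and conjugates always refer to $\sigma$. A $\sigma$-stable subset of $\Fb^2$ of size $O(n)$ has $O(n/\log n)$ orbits, because only $O(\sqrt n)$ points of $\Fb^2$ have an orbit of length at most $\frac14\log_qn$.

A \emph{lattice} is an $\F_q[y]$-submodule $M$ of finite index in $\{h\in\F_q[x,y]:\deg_xh\le d\}$. The subscript $\le t$ selects the elements of $y$-degree at most $t$, and the subscript $\Omega$ denotes extension of scalars. With $\Delta=\lfloor\sqrt n\rfloor$ we attach to $M$ the spaces and the weight
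$$K=M_{\le n},\qquad K^+=M_{\le n+\Delta},\qquad \wt(M)=q^{\frac34\dim K^+}.$$
A \emph{base point} of $M$ is a common zero in $\Fb^2$ of the elements of $K$.

Call $f\in\cF_{d,n}$ \emph{regular} if it is absolutely irreducible, $\deg_xf=d$, $f_x\ne0$ and $f_y\ne0$. A regular $f$ vanishes identically on no line $y=\alpha$. If $\deg_xh\le d$ and $h\notin\Fb[y]f$, then $h$ is coprime to $f$, and hence $fh_x-f_xh\ne0$. If moreover $\deg_yh\le n$, then $f$ and $h$ have at most $2dn$ common zeros, by B\'ezout's theorem on $\P^1\times\P^1$. In particular
$$Z(f)=\{P\in\Fb^2:f(P)=f_y(P)=0\}$$
has at most $2dn$ points.

\subsection{Reducible and imprimitive polynomials}

The factorization $f=\con_x(f)g$ is unique, so the number $u_n$ of $f\in\cF_{d,n}$ with $\con_x(f)=1$ satisfies $\sum_jq^ju_{n-j}=q^{(d+1)n}$. This recovers the formula of \cite{EnPo23},
\begin{equation}\label{eq:content}
u_n=(1-q^{-d})q^{(d+1)n}\qquad(n\ge1).
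\end{equation}
Counts like the next one go back to Carlitz \cite{Car65}.

\begin{lem}\label{lem:reducible}
The number of reducible $f\in\cF_{d,n}$ with $\con_x(f)=1$ is $O(nq^{dn})$. For $d\ge3$ it equals $c_{q,d}q^{dn}+O(n^2q^{(d-1)n})$.
\end{lem}

\begin{proof}
Every nonconstant factor of such an $f$ has positive degree in both variables, and we take it monic in $y$. There are $O(n^{r-1}q^{(e+1)n})$ products of $r$ such factors of $x$-degree at most $e$. This gives the first claim.

Let $d\ge3$. Products of three factors, or of two factors of $x$-degree at most $d-2$, number $O(n^2q^{(d-1)n})$. Every other $f$ in question is uniquely $gh$ with $\deg_xg=1$ and $\deg_xh=d-1$. Conversely, take pairs $(g,h)\in\cF_{1,j}\times\cF_{d-1,n-j}$ of content $1$, with $0<j<n$. Their products are reducible of content $1$. Each product occurs at most $d$ times, since $g$ is one of its irreducible factors. By \eqref{eq:content} the number of pairs is
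$$(1-q^{-1})(1-q^{1-d})\sum_{j=1}^{n-1}q^{2j+d(n-j)}=c_{q,d}q^{dn}+O(q^{2n}).\qedhere$$
\end{proof}

\begin{lem}\label{lem:imprim}
All but $O(n^{d+1}q^{(d/2+1)n})$ of the irreducible $f\in\cF_{d,n}$ are absolutely irreducible, satisfy $f_xf_y\neq0$, and have primitive $G_f$.
\end{lem}

\begin{proof}
An irreducible $f$ which is not absolutely irreducible is the norm of a polynomial over $\F_{q^r}$, for some $2\le r\le n$, which is monic of degree $n/r$ in $y$ and has $x$-degree at most $d/r$. For each $r$ there are at most $q^{(d/r+1)n}$ of these. At most $q^{(d/2+1)n}$ polynomials have $f_x=0$, and at most $q^{(d+1)n/2}$ have $f_y=0$.

Suppose now that $f$ is absolutely irreducible and separable, with $G_f$ imprimitive. Let $\gamma$ be a root of $f$, and take a minimal field $E$ with $\F_q(x)\subsetneq E\subsetneq\F_q(x,\gamma)$. Let $\ell=[E:\F_q(x)]$, and let $g=y^b+\sum_{i<b}c_iy^i$ be the minimal polynomial of $\gamma$ over $E$. Then $b\ell=n$, the $c_i$ are integral over $\F_q[x]$, and $f=\prod_\tau g^\tau$ over the $\F_q(x)$-embeddings $\tau$ of $E$. Extend the absolute value $q^{\deg}$ to $\overline{\F_q(x)}$. The Gauss norm is multiplicative, so
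\begin{equation}\label{eq:gauss}
\prod_\tau\|g^\tau\|=\|f\|\le q^d.
\end{equation}
By minimality some $c_i$ generates $E$. Its minimal polynomial lies in $\cF_{d,\ell}$ by \eqref{eq:gauss}, so there are at most $q^{(d+1)\ell}$ choices of $E$ up to isomorphism.

Also by \eqref{eq:gauss}, all the $c_i$ lie in the Riemann--Roch space of an effective divisor of degree at most $d$ supported above $x=\infty$. There are at most $(\ell+1)^d$ such divisors. Each space has at most $q^{d+1}$ elements, since $E$ has constant field $\F_q$. Thus each $\ell$ contributes at most $n^dq^{(d+1)(\ell+b)}$ polynomials, and $\ell+b\le n/2+2$.
\end{proof}

\subsection{Interpolation}

We say that a linear functional on $\Omega[x,y]$ \emph{lies on the line} $y=\alpha$ if it kills every multiple of $(y-\alpha)^3$.

\begin{lem}\label{lem:interp}
Let $A\subset\Omega[x,y]$ be an $\Omega[y]$-submodule.
\begin{enumerate}
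\item[(i)] For finitely many functionals, each lying on a horizontal line, the rank on $A$ is the sum of the ranks contributed by the individual lines.
\item[(ii)] If the evaluations at $(\beta_1,\alpha),\ldots,(\beta_s,\alpha)$ are independent on $A$, then $h\mapsto(h(\beta_i,y))_i$ maps $A$ onto $\bigl(\Omega[y]/(y-\alpha)^3\bigr)^s$.
\item[(iii)] Let $U\subset\Omega[x]$ be an $s$-dimensional space defined over a subfield over which $\beta$ is transcendental. Then the evaluations at any $s$ of the elements $\beta,\beta^q,\beta^{q^2},\ldots$ are independent on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the Chinese remainder theorem, and (ii) is Nakayama's lemma. For (iii), take a basis $u_i$ over the subfield with distinct degrees. By the rearrangement inequality, one term of $\det(u_i(\beta^{q^j}))$ has larger degree in $\beta$ than all the others.
\end{proof}

\section{The small box model - polynomials without a transposition}\label{sec:defects}

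Call $f\in\cF_{d,n}$ \emph{exceptional} if it is regular and its Galois group over $\Fb(x)$ contains no transposition. In this section we reduce the count of exceptional polynomials to two propositions.

We use three types of configuration $z$, each with a linear map $L(z)$ on polynomials $h$.
\begin{itemize}
\item \emph{Singular point:} $z=(\beta,\alpha)$, and $L(z)h$ lists the values of $h,h_y,h_x$ at $(\beta,\alpha)$.
\item \emph{Flex:} $z=(\beta,\alpha)$, and $L(z)h$ lists the coefficients of $1,t,t^2$ in $h(\beta,\alpha+t)$.
\item \emph{Bitangent:} $z=(\beta,\alpha_1,\alpha_2)$ with $\alpha_1\ne\alpha_2$, and $L(z)h$ lists the values of $h,h_y$ at $(\beta,\alpha_1)$ and at $(\beta,\alpha_2)$.
\end{itemize}
The one or two points of the plane which appear here are the \emph{points of} $z$. The kernel of $L(z)$ is stable under multiplication by $y$. We call $z$ a \emph{defect} of $f$ if $L(z)f=0$. The points of a defect lie in $Z(f)$.

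\begin{lem}\label{lem:defect}
If $f$ is exceptional, then every point of $Z(f)$ is a point of a defect of $f$.
\end{lem}

\begin{proof}
Suppose that $(\beta,\alpha)\in Z(f)$ is not. Then $\alpha$ is the only multiple root of $f(\beta,y)$, it has multiplicity two, and $f_x(\beta,\alpha)\neq0$. By Hensel's lemma, $f$ factors over $\Fb[[x-\beta]]$ into linear factors and one quadratic, which is Eisenstein in $y-\alpha$. As $f$ is separable, its Galois group over $\Fb((x-\beta))$ is generated by a transposition, a contradiction.
\end{proof}

Let $b_d(y)$ be the coefficient of $x^d$ in $f$. Let $W(f)\subset\Fb$ consist of the $y$-coordinates of the points of $Z(f)$ and the multiple roots of $b_d$.

\begin{prop}\label{prop:locate}
There is a collection of pairs $(M,R)$, where $M$ is a lattice and $R\subset\Fb$ has at most $(2d+3)n$ elements, such that
$$\sum_{(M,R)}\wt(M)\le q^{\frac34(d+1)n+o(n)}$$
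and every exceptional $f$ satisfies $f\in M$ and $W(f)\subset R$ for some pair.
\end{prop}

\begin{prop}\label{prop:lines}
Uniformly over lattices $M$ and sets $R\subset\Fb$ with $|R|\le(2d+3)n$, the number of regular $f\in M$ with $W(f)\subset R$ is at most $q^{\frac12\dim K+o(n)}$.
\end{prop}

Since $q^{\frac12\dim K}\le\wt(M)$, the two propositions together give the following.

\begin{thm}\label{thm:exc}
There are at most $q^{\frac34(d+1)n+o(n)}$ exceptional polynomials in $\cF_{d,n}$.
\end{thm}

\section{Small box model - counting defects}\label{sec:count}

Throughout this section $M$ is a lattice, and a defect means a defect of some regular $f\in M$. For a defect $z$ put
$$M(z)=\{h\in M:L(z)h=0\},$$
which is again a lattice. Let $\rho(z)$ be the codimension of $M(z)_{\le n+\Delta}$ in $K^+$, so that $\wt(M(z))=q^{-3\rho(z)/4}\wt(M)$. Any set of the conjugate maps $L(\sigma^iz)$ has joint rank at most $\rho(z)$ on $K^+_{\Fb}$.

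A point $(\beta,\alpha)$ is \emph{large} if $\deg\alpha>\Delta/6$, and \emph{small} otherwise. A defect is large if one of its points is large, and small otherwise.

\subsection{Large defects}

\begin{prop}\label{prop:large}
We have $\sum_z\wt(M(z))=O(n^7\wt(M))$, the sum being over all large defects.
\end{prop}

Fix a type, with parameter space $\mathbb A^s$, where $s\in\{2,3\}$. For a point $\eta$ of this space over an algebraically closed field $\Omega$, let $r_\eta(j)$ and $r_\eta^+(j)$ be the joint ranks of
$$L(\eta),\ L(\sigma\eta),\ \ldots,\ L(\sigma^{j-1}\eta)$$
on $K_\Omega$ and on $K_\Omega^+$ respectively.

\begin{lem}\label{lem:slope}
Let $z$ be a large defect. Let $\Gamma\subset\mathbb A^s$ be an irreducible variety over $\Fb$ of dimension $e\ge1$ which contains $z$, and let $\eta$ be its generic point. If $j\ge1$ and $r_z(j)=r_\eta(j)$, then
$$r^+_\eta(j+1)-r^+_\eta(j)\ge e+1.$$
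\end{lem}

\begin{proof}
Let $z$ be a defect of the regular polynomial $f\in M$, and let $\Omega$ be an algebraic closure of $\Fb(\Gamma)$. Consider the $\Omega[y]$-modules
$$A=\{h\in M_\Omega:L(\sigma^i\eta)h=0\text{ for }1\le i\le j\},\qquad A'=\sigma^{-1}A.$$
The difference to be estimated is the rank of $L(\eta)$ on $A_{\le n+\Delta}$.

The space $A'_{\le n}$ is the kernel of the matrix defining $r_\eta(j)$. This matrix has the same rank at $z$, where its kernel contains $f$. Hence $f$ is the specialization at $z$ of an element of $A'_{\le n}$, and therefore
\begin{equation}\label{eq:spec}
\text{every linear equation over $\Fb$ which holds on $A'_{\le n}$ holds for $f$.}
\end{equation}

We first construct a subspace defined over $\F_q(y)$. Let $V_t$ be the $\Omega(y)$-span of $A_{\le t}$. These spaces increase with $t$ and have dimension at most $d+1$. So for some $t\in[n,n+4(d+1)]$ we have $V_t=V_{t+4}=:V$. There is a nonzero $\omega\in\Omega[y]$ of degree at most $4$ whose multiples are all killed by $L(\eta)$. Then $\omega A_{\le t}\subset A'_{\le t+4}$, so $V\subset\sigma^{-1}V$. Comparing dimensions gives $\sigma V=V$. The reduced echelon basis of $V$ is therefore fixed by $\sigma$, and $V$ is defined over $\F_q(y)$.

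As $A'_{\le n}\subset V$, \eqref{eq:spec} gives $f\in V$. If $\dim V=1$, then $A'_{\le n}=\Omega f$, so $L(\eta)f=0$. This is impossible, because $Z(f)$ is finite and $e\ge1$. Hence there is a $g\in M\cap V$ which is coprime to $f$.

Choose a basis $h_i$ of $A$ which minimizes $\sum\deg_yh_i$. Its leading coefficients in $y$ are linearly independent over $\Omega$, so $\deg_y\sum u_ih_i=\max(\deg u_i+\deg_yh_i)$ for $u_i\in\Omega[y]$. It follows that the $h_i$ of degree at most $t$ span $V$, and so they generate $A\cap V$. Reducing coefficients modulo $\omega$, we get $L(\eta)(A\cap V)\subset L(\eta)(A_{\le t+3})$. Since $t+3\le n+\Delta$, it is enough to show that $L(\eta)$ has rank at least $e+1$ on $A\cap V$.

Call a point $P=(\beta,\alpha)$ of $\eta$ \emph{free} if some element of $A\cap V$ does not vanish at $P$. By Lemma \ref{lem:interp}(i),(ii), each free point contributes at least $2$ to the rank, and a free flex contributes $3$. Let $J_P$ be the set of $i\in[1,j]$ such that $\sigma^i\eta$ has a point on the line $y=\alpha$. That point is then $(\beta^{q^i},\alpha)$. We make two observations.
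\begin{enumerate}
\item[(a)] If $h\in M_\Omega\cap V$ satisfies those conditions defining $A$ which lie on the line $y=\alpha$, then $\Pi h\in A\cap V$ for some $\Pi\in\Omega[y]$ with $\Pi(\alpha)\ne0$.
\item[(b)] If $\alpha\in\Fb$, then some element of $A\cap V$ is not identically zero on the line $y=\alpha$. Otherwise $A'_{\le n}$ would vanish on the line $y=\sigma^{-1}\alpha$, and by \eqref{eq:spec} so would $f$.
\end{enumerate}
Let $E$ be the field generated over $\Fb$ by the $y$-coordinates of the points of $\eta$.

\case{$\beta$ is algebraic over $E$} Then $E$ has transcendence degree $e$. At least $e$ points $P=(\beta,\alpha)$ of $\eta$ have $\alpha\notin\Fb$ and $J_P=\emptyset$. This is clear if $e=2$. If $e=1$, it holds because transcendental elements cannot satisfy both $\alpha_1=\sigma^i\alpha_2$ and $\alpha_2=\sigma^{i'}\alpha_1$ with $i,i'\ge1$. Such a point is not a common zero of $f$ and $g$, so it is free by (a). The rank is at least $2e\ge e+1$.

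\case{$\beta$ is transcendental over $E$; flex or bitangent} It suffices to show that every point $P=(\beta,\alpha)$ of $\eta$ is free. The space $U=\{h(x,\alpha):h\in M_\Omega\cap V\}$ is defined over $E$, and we claim that $|J_P|<\dim U$. If $\alpha\notin\Fb$, then $|J_P|\le1$, while $f(x,\alpha)$ and $g(x,\alpha)$ are independent. If $\alpha\in\Fb$, the claim follows from (b) and Lemma \ref{lem:interp}(iii).

By Lemma \ref{lem:interp}(iii), the evaluations at $P$ and at the points $(\beta^{q^i},\alpha)$, $i\in J_P$, are thus independent on $M_\Omega\cap V$. Now Lemma \ref{lem:interp}(ii) and (a) show that $P$ is free.

\case{$\beta$ is transcendental over $E$; singular point} If $\alpha\notin\Fb$, then $e=2$ and $J_P=\emptyset$. For a suitable $\Pi$ as in (a), the polynomials $\Pi f$, $\Pi g$ and $(y-\alpha)\Pi f$ lie in $A\cap V$. Their images under $L(\eta)$ are independent because $fg_x-f_xg\ne0$, so the rank is $3$.

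If $\alpha\in\Fb$, then $e=1$. Here $m=\deg\alpha>\Delta/6$, since $z$ is large, and every element of $J_P$ is a multiple of $m$. The restrictions to $y=\alpha$ of the polynomials $h$ in (a) therefore form a space defined over $\Fb(\beta^{q^m})$. It is nonzero by (b). As $\beta$ has degree $q^m>d$ over this field, some member of the space does not vanish at $\beta$. So $P$ is free and the rank is at least $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
To a large defect $z$ we attach irreducible varieties
$$\mathbb A^s=\Gamma_s\supset\ldots\supset\Gamma_0=\{z\},\qquad\dim\Gamma_e=e.$$
Given $\Gamma_e$ with $e\ge1$ and generic point $\eta$, let $\kappa_e$ be the least $j\ge1$ for which $r_z(j)<r_\eta(j)$ or $r^+_z(j)<r^+_\eta(j)$. It exists and is $O(n)$, by Lemma \ref{lem:slope} and the bound $r_\eta^+\le\dim K^+$.

For each of the two matrices defining $r_\eta(\kappa_e)$ and $r^+_\eta(\kappa_e)$, take a minor of largest size which is nonzero at $\eta$. We choose these minors in terms of $\Gamma_e$ and $\kappa_e$ only. Their product $\Phi$ has degree $O(nq^{\kappa_e})$. It vanishes at $z$, but not on all of $\Gamma_e$. Let $\Gamma_{e-1}$ be a component of $\Gamma_e\cap\{\Phi=0\}$ through $z$. By B\'ezout's inequality, the number of $z$ with given $\kappa_1,\ldots,\kappa_s$ is $O(n^3q^{\kappa_1+\ldots+\kappa_s})$.

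For $j\ge1$ let $\nu(j)\le3$ be the number of $e$ with $j\le\kappa_e-2$. If $\nu(j)>0$, then Lemma \ref{lem:slope}, applied to the largest such $e$, gives
$$r_z^+(j+1)-r_z^+(j)\ge\nu(j)+1\ge\tfrac43\nu(j).$$
Summing over $j$ we obtain $\rho(z)\ge\frac43\sum_e(\kappa_e-2)$. So the defects with given $\kappa_1,\ldots,\kappa_s$ contribute $O(n^3\wt(M))$ to the sum. There are $O(n^3)$ such tuples, and the proposition follows.
\end{proof}

\subsection{Small defects}

A polynomial can have so many small defects that we cannot afford to lose a power of $n$ for each. We count them directly.

Call a defect \emph{active} for $M$ if none of its points is a base point of $M$ and, in the case of a singular point $P$, the functionals $h(P)$ and $h_x(P)$ are independent on $K_{\Fb}$. Let $m(z)$ be the number of horizontal lines which contain a conjugate of a point of $z$.

\begin{prop}\label{prop:small}
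For each $m$ we have $\sum_z\wt(M(z))=O(m\,\wt(M))$, the sum being over the small active defects with $m(z)=m$.
\end{prop}

\begin{proof}
We have $3m\le\Delta$. So modulo the product of $(y-\alpha)^3$ over the $m$ lines, every element of the module $\Fb[y]K$ is congruent to an element of $K_{\Fb}^+$. By Lemma \ref{lem:interp}(i),
\begin{equation}\label{eq:local}
\rho(z)\ge\sum_{\text{lines}}\bigl(\text{rank on $\Fb[y]K$ of the conjugate conditions lying on the line}\bigr).
\end{equation}

Let $P=(\beta,\alpha)$ be a point of $z$, and let $U$ be the $\F_q(\alpha)$-span of $\{h(x,\alpha):h\in K\}$. Let $\lambda(P)$ be the dimension of $\{u(\beta):u\in U\}$ over $\F_q(\alpha)$. It equals the rank on $K_{\Fb}$ of the evaluations at the conjugates of $P$ on the line $y=\alpha$. By Lemma \ref{lem:interp}(ii), this line and each of its conjugates contribute at least $2\lambda(P)$ to \eqref{eq:local}.

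Since $P$ is not a base point and $\beta$ is a root of $f(x,\alpha)\ne0$, we have $1\le\lambda(P)<\dim U\le d+1$. Thus $\beta$ is a root of at least $\frac12|U|q^{-\lambda(P)\deg\alpha}$ nonzero elements of $U$. Each of these has at most $d$ roots. For given $\alpha$ and $\lambda=\lambda(P)$, the number of possible $\beta$ is therefore at most
\begin{equation}\label{eq:beta}
2d\,q^{\lambda\deg\alpha}.
\end{equation}
In each of the following cases we fix the values of $\lambda$, in $O(1)$ ways, and at most one further integer in $[1,m]$. We then check that $\sum_zq^{-3\rho(z)/4}=O(1)$.

\case{Singular point or flex} Each line also contributes at least $3$. For a singular point, this follows from the definition of an active defect and by using $(y-\alpha)h$ with $h(P)\neq0$. So $\rho(z)\ge\max(3,2\lambda)m$. There are $O(q^{(1+\lambda)m})$ defects, and $1+\lambda\le\frac34\max(3,2\lambda)$.

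\case{Bitangent with $\alpha_1,\alpha_2$ not conjugate} Fix $m_i=\deg\alpha_i$, with $m_1+m_2=m$, and let $\lambda_i=\lambda(\beta,\alpha_i)$. Then $\rho(z)\ge\rho_0=2\lambda_1m_1+2\lambda_2m_2$. By \eqref{eq:beta} there are $O(q^{m+\min_i\lambda_im_i})$ defects, and this exponent is at most $\rho_0/2+\rho_0/4$.

\case{Bitangent with $\alpha_2=\sigma^j\alpha_1$} By symmetry we may fix $j$ with $1\le j\le m/2$. Put $\lambda=\lambda(\beta,\alpha_2)$. The line $y=\alpha_2$ carries conditions at both $(\beta,\alpha_2)$ and $(\beta^{q^j},\alpha_2)$. If the evaluations at these two points are independent on $K_{\Fb}$, then $\rho(z)\ge\max(4,2\lambda)m$, and we conclude as in the first case.

Otherwise, fix $u,v$ of different degrees in the space $U$ of $\alpha_2$. Then $\beta$ is a root of $u(X)v(X^{q^j})-u(X^{q^j})v(X)$, which is a nonzero polynomial of degree at most $2dq^{m/2}$. So there are $O(q^{3m/2})$ such defects, and each has $\rho(z)\ge2m$.
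\end{proof}

\section{Small box model - locating the ramification}\label{sec:locate}

In this section we prove Proposition \ref{prop:locate}. For each exceptional $f$ we build a decreasing sequence of lattices containing $f$. At each stage we bound the total weight of the current lattices, summed over the distinct records of choices which occur as $f$ varies. Note that a base point remains a base point when the lattice shrinks.

\case{Step 1: the line $x=\infty$} Let $s(y)$ be the product of the monic primes whose square divides $b_d$. Start with the lattice of all $h$ whose coefficient of $x^d$ is divisible by $s^2$. Since $2\deg s\le n$, the total weight is at most
$$q^{\frac34(d+1)(n+\Delta+1)}\sum_{s\text{ monic}}q^{-\frac32\deg s}=q^{\frac34(d+1)n+o(n)}.$$

\case{Step 2: large points} For each orbit of large points of $Z(f)$, use Lemma \ref{lem:defect} to choose a defect $z$ with a point in the orbit, and replace $M$ by $M(z)$. There are $O(\sqrt n)$ replacements. By Proposition \ref{prop:large} the total weight grows by a factor of at most $n^{O(\sqrt n)}=q^{o(n)}$. Now every large point of $Z(f)$ is a base point.

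\case{Step 3: active defects} As long as $f$ has a defect $z$ which is active for $M$, replace $M$ by $M(z)$. Such a $z$ is small. The replacement turns at least one new orbit of $Z(f)$, and at least $m(z)$ new points of $Z(f)$, into base points. So the number $J$ of replacements is at most some $J_0=O(n/\log n)$, and the numbers $m(z)$ sum to at most $2dn$. By Proposition \ref{prop:small} and the AM--GM inequality, the total weight grows by a factor of at most
$$1+\sum_{1\le J\le J_0}\binom{2dn}J\,O(n/J)^J=q^{o(n)}.$$

\case{Step 4: the remaining points} If $\dim K=1$ we skip this step. Otherwise $K$ contains a polynomial coprime to $f$. Then $M$ has at most $2dn$ base points, and we can fix a nonzero polynomial $\Theta=gh_x-g_xh$ with $g,h\in K$, depending only on $M$. Let $R_0$ be the set of $\alpha$ with $\Theta(x,\alpha)=0$ identically, so $|R_0|\le2n$. Let $\mathcal P$ be the set of points $(\beta,\alpha)$ such that
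\begin{itemize}
\item $\beta$ is the $x$-coordinate of a base point of $M$, or
\item $\Theta(\beta,\alpha)=0$ and $\alpha\notin R_0$.
\end{itemize}
Every point of $Z(f)$ belongs to a defect, and no defect of $f$ is active. Hence every point of $Z(f)$ lies in $\mathcal P$ or has its $y$-coordinate in $R_0$. The base points form $O(n/\log n)$ orbits, so $\mathcal P$ has $O(q^mn/\log n)$ orbits with $\deg\alpha=m$.

Keep $\mathcal P$ and $R_0$ fixed. As long as some $P=(\beta,\alpha)\in Z(f)\cap\mathcal P$ is not a base point, replace $M$ by $\{h\in M:h(P)=h_y(P)=0\}$. The point $P$ is small, so the argument for \eqref{eq:local} shows that $\dim K^+$ drops by at least $2\deg\alpha$. The final lattice depends only on the set of orbits used, and we record only this set. The total weight therefore grows by a factor of at most
$$\prod_{\text{orbits in }\mathcal P}\bigl(1+q^{-\frac32\deg\alpha}\bigr)\le\exp\Bigl(O\Bigl(\frac n{\log n}\sum_{m\ge1}q^{-m/2}\Bigr)\Bigr)=q^{o(n)}.$$

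Let $M$ be the final lattice. If $\dim K=1$, then $M$ determines $f$ and we put $R=W(f)$. Otherwise let $R$ consist of the roots of $s$, the set $R_0$, and the $y$-coordinates of the at most $2dn$ base points of $M$. In both cases $R$ is determined by the record, contains $W(f)$, and has at most $(2d+3)n$ elements. This proves Proposition \ref{prop:locate}.\qed

\section{Small box model - ramification on prescribed lines}\label{sec:lines}

In this section we prove Proposition \ref{prop:lines}. The points of $Z(f)$ may be few and highly singular or wildly ramified. To avoid classifying them, we deform $f$ over a valued field so that it acquires about $\frac12\dim K$ distinct vertical tangents on prescribed horizontal lines. The tangents come in long strings of Frobenius conjugates. This places the deformation on a variety of small dimension and controlled degree.

\subsection{Setup}

Put $D=\dim K\le(d+1)(n+1)$. Fix $0<\delta<1$ and an integer $\Lambda\ge2(d+1)/\delta$, to be taken large in terms of $\delta$. From now on $n$ is large in terms of both. Set
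$$a=\lfloor\delta n\rfloor,\qquad r_0=\lceil12(d+1)/\delta\rceil,\qquad\ell_r=\Lambda^{r_0+1-r}\quad(1\le r\le r_0).$$

Let $\Omega$ be an algebraic closure of $\Fb(\epsilon_1,\ldots,\epsilon_{r_0})$, where the $\epsilon_r$ are independent variables. Give $\Omega$ a valuation $v$ with values in the lexicographically ordered group $\mathbb Q^{r_0}$, such that $v(\epsilon_r)$ is the $r$-th unit vector. Its residue field is $\Fb$, and we denote its maximal ideal by $\fm$. Let $\Omega_r\subset\Omega$ be the algebraic closure of $\Fb(\epsilon_1,\ldots,\epsilon_r)$. The valuation of a polynomial means the least valuation of its coefficients. Fix distinct $c_1,c_2,\ldots\in\Fb^\times$ and put
$$y_r(\alpha,i)=\alpha+c_i\epsilon_r\quad(\alpha\in\Fb),\qquad y_r(\infty,i)=c_i/\epsilon_r.$$

A \emph{chain} of length $\ell$ is a sequence $P,\sigma P,\ldots,\sigma^{\ell-1}P$ in $\Omega^2$. The \emph{tangency conditions} at a point are $h=h_y=0$ at that point. A \emph{layer of level $r$} is given by multiplicities $w_\alpha\ge0$ for $\alpha\in R\cup\{\infty\}$, with sum $\lfloor a/(20\ell_r)\rfloor$, and by one chain of length $\ell_r$ starting on each line $y=y_r(\alpha,i)$, $1\le i\le w_\alpha$. A layer has between $a/21$ and $a/20$ points, counted with multiplicity.

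\subsection{The deformation}

\begin{lem}\label{lem:deform}
Let $f\in M$ be regular with $W(f)\subset R$. There are layers of levels $1,\ldots,r$ for some $0\le r<r_0$, with $T$ points in total, such that:
\begin{enumerate}
\item[(i)] the $2T$ tangency conditions at these points are independent on $K_\Omega$;
\item[(ii)] they are satisfied by some $f^*\in K_\Omega$ with $f^*\equiv f\pmod\fm$;
\item[(iii)] $D-2T\le(d+2)a$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $r=0$ and $f^*=f$. Suppose that we have $r<r_0$ layers and an $f^*$, all defined over $\Omega_r$, which satisfy (i) and (ii) but not (iii). We will add a layer of level $r+1$ and modify $f^*$, over $\Omega_{r+1}$, so that (i) and (ii) still hold. Condition (i) cannot hold for $r_0$ layers, since $2r_0a/21>D$. So the process ends with (iii).

Write $\ell=\ell_{r+1}$ and $\epsilon=\epsilon_{r+1}$. Let $K'\subset K_\Omega$ be the subspace cut out by the present conditions.

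\case{A polynomial of lower degree} There are at most $T/\ell_r$ chains so far. Prolonging each of them backwards by $\ell-1$ points adds at most $2T/\Lambda\le D/\Lambda\le a$ tangency conditions. Requiring $y$-degree at most $n-a$ adds at most $(d+1)a$ more. Since $\dim K'>(d+2)a$, there is a nonzero solution $G_0$ over $\Omega_r$. It satisfies
$$\deg_yG_0\le n-a,\qquad\sigma^jG_0\in K'\quad(0\le j<\ell).$$
Scale it so that $v(G_0)=0$, and let $g_0\in\Fb[x,y]$ be its reduction. Then $g_0$ is coprime to $f$, so $\psi=f_y/g_0$ is a nonzero element of the function field of the curve $f=0$. This field has degree $d$ over $\Fb(y)$.

For $\alpha\in\Fb\cup\{\infty\}$, let $\mu(\alpha)\in\mathbb Q$ be the largest value taken at $\psi$ by an extension of the valuation $\mathrm{ord}_\alpha$ of $\Fb(y)$. It is zero for almost all $\alpha$. The norm of $\psi$ has order at most $d\mu(\alpha)$ at $\alpha$, and its orders sum to zero. Therefore
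\begin{equation}\label{eq:product}
\sum_{\alpha\in\Fb\cup\{\infty\}}\mu(\alpha)\ge0.
\end{equation}

Let $E\subset\Omega$ be the algebraic closure of $\Fb(\epsilon)$, and measure valuations on $E$ in units of $v(\epsilon)$. The substitution $y\mapsto y_{r+1}(\alpha,i)$ pulls $v$ back to $\mathrm{ord}_\alpha$. So for all $\alpha$ and $i$ there is a point
$$P_{\alpha,i}=(\xi,y_{r+1}(\alpha,i))\in E^2\quad\text{with}\quad f(P_{\alpha,i})=0,\quad v(\psi(P_{\alpha,i}))=\mu(\alpha).$$
If $\alpha\in\Fb$ and $\mu(\alpha)>0$, then $\alpha\in W(f)\subset R$. Indeed, if $v(\xi)\ge0$, the reduction of $P_{\alpha,i}$ lies in $Z(f)$. If $v(\xi)<0$, we divide the values of $f,f_y,g_0$ by $\xi^d$ and reduce, which gives $b_d(\alpha)=b_d'(\alpha)=0$.

\case{The new layer} The new chains start at the points $P_{\alpha,i}$, $i\le w_\alpha$, and we have to choose the $w_\alpha$. If $\mu(\infty)\ge-a/2$, we give all the multiplicity to $\infty$. We call this the infinite case.

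Otherwise we are in the finite case. By \eqref{eq:product}, the positive values $\mu(\alpha)$ with $\alpha\in\Fb$ sum to at least $a/2$. Let $I(\alpha)=\{\sigma^j\alpha:0\le j<\ell\}$. Go through the $\alpha\in\Fb$ with $\mu(\alpha)>0$ in decreasing order of $\mu$. Select $\alpha$ whenever $I(\alpha)$ is disjoint from the sets already selected. The set $I(\alpha)$ meets $I(\alpha')$ for at most $2|I(\alpha)|$ elements $\alpha'$, so
$$\sum_{\alpha\text{ selected}}|I(\alpha)|\,\mu(\alpha)\ge a/4.$$

For selected $\alpha$ put $\nu_\alpha=\lceil\ell/\deg\alpha\rceil\le2\ell/|I(\alpha)|$, and let $w_\alpha$ be the largest integer with
\begin{equation}\label{eq:w}
2(w_\alpha\nu_\alpha-1)<\mu(\alpha).
\end{equation}
Put $w_\alpha=0$ for all other $\alpha$. For selected $\alpha$ we have $w_\alpha\ge\mu(\alpha)/2$ if $\deg\alpha\ge\ell$, and $w_\alpha\ge\mu(\alpha)/(2\nu_\alpha)-1$ in general. Hence $\ell\sum w_\alpha\ge a/16-\ell q^\ell\ge a/20$. We decrease the $w_\alpha$ until their sum is $\lfloor a/(20\ell)\rfloor$, which preserves \eqref{eq:w}.

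In either case let $Q_i=(x_i,y_i)$, $1\le i\le T'$, be the new points. They lie on $f=0$, and the $y_i$ are distinct and nonzero.

\case{Correcting $f$} Let $G=\sum_{j<\ell}\gamma_j\sigma^jG_0\in K'$ with $\gamma_j\in\Fb$. Its reduction is $g=\sum_j\gamma_j\sigma^jg_0$. We choose the $\gamma_j$ outside finitely many hyperplanes, so that $v(g(Q_i))=\min_jv((\sigma^jg_0)(Q_i))$ for every $i$. If $Q_i$ is the image under $\sigma^j$ of a starting point attached to $\alpha$, it follows that $g(Q_i)\neq0$ and
$$\vartheta_i:=f_y(Q_i)/g(Q_i)\quad\text{satisfies}\quad v(\vartheta_i)\ge q^j\mu(\alpha).$$
Put $b=0$ in the finite case, and $b=a-2T'\ge0.9a$ in the infinite case. Define
$$u_0=\sum_i\vartheta_i\,(y-y_i)\,\Pi_i(y)^2\,(y/y_i)^b,\qquad\Pi_i=\prod_{i'\ne i}\frac{y-y_{i'}}{y_i-y_{i'}}.$$
Then $u_0(y_i)=0$ and $u_0'(y_i)=\vartheta_i$. So $f-u_0g$ satisfies the tangency conditions at every $Q_i$.

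We claim that every term of $u_0$ has positive valuation. In the finite case, at most $w_\alpha\nu_\alpha-1$ of the other $y_{i'}$ are congruent to $y_i$ modulo $\fm$, and for these $v(y_i-y_{i'})\le q^j$. By \eqref{eq:w} the $i$-th term has valuation at least $q^j(\mu(\alpha)-2(w_\alpha\nu_\alpha-1))>0$. In the infinite case $v(y_i-y_{i'})=\min(v(y_i),v(y_{i'}))$, so $v(\Pi_i)\ge0$. The $i$-th term then has valuation at least $q^j(-a/2-1+b)>0$.

\case{Correcting $f^*$} Let $\mathcal O'\subset\Omega$ consist of the elements whose valuation is at least some integer multiple of $v(\epsilon)$. It is a valuation ring containing $E$, and its maximal ideal $\fm'$ satisfies $\fm\cap\Omega_r\subset\fm'\subset\fm$. Thus $f^*\equiv f$ and $G\equiv g$ modulo $\fm'$.

Require $f^*-uG$ to satisfy the new tangency conditions, with $u\in y^b\Omega[y]_{\le2T'-1}$. This is a square linear system for $u$, with coefficients in $\mathcal O'$. Modulo $\fm'$ it agrees with the corresponding system for $f-ug$. The latter is defined over $E$, is invertible by Hermite interpolation, and has the solution $u_0$. Hence the former is invertible too, and its solution satisfies $u\equiv u_0\pmod{\fm'}$. In particular $v(u)>0$.

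Every polynomial in $y^b\Omega[y]_{\le2T'-1}$ has degree less than $a$, so its product with $G$ lies in $K'$. The invertibility therefore shows that the new conditions are independent on $K'$, which is (i). The polynomial $f^*-uG$ gives (ii).
\end{proof}

\subsection{Counting the deformations}

We use Chardin's bound \cite{Cha89} for Hilbert functions, in its affine form. If $Y$ is an irreducible variety in affine space over an algebraically closed field, then the restrictions to $Y$ of the polynomials of degree at most $m$ span a space of dimension at most
\begin{equation}\label{eq:chardin}
\deg Y\binom{m+\dim Y}{\dim Y}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lines}]
Apply Lemma \ref{lem:deform} to each $f$. The multiplicities of a layer form a multiset of size at most $n/\Lambda$ in a set of size $O(n)$. So all the multiplicities together have at most $\exp(O(r_0n\log\Lambda/\Lambda))$ possibilities, which is at most $q^{\delta n}$ when $\Lambda$ is large.

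Fix one possibility. This fixes $T\le D/2$, the number $t\le T/\Lambda\le a$ of chains, their lengths, and all the $y$-coordinates. The only remaining data are the $x$-coordinates $\xi_1,\ldots,\xi_t$ of the starting points.

Let $Y'\subset K_\Omega\times\mathbb A^t$ consist of the pairs $(h,\xi)$ for which the $2T$ tangency conditions are independent and hold for $h$. It is a vector bundle over an open subset of $\mathbb A^t$, and we may assume that it is nonempty. So $Y'$ is irreducible of dimension $D-2T+t\le(d+3)a$. Let $Y$ be the closure of its projection to $K_\Omega$. Then $Y$ contains $f^*$ for each $f$ under consideration.

We bound the degree of $Y$. Choose $S$ so that the $\xi_i$, $i\in S$, form a transcendence basis of $\Omega(Y')$ over $\Omega(Y)$. Give these $\xi_i$ general values, and impose $\dim Y$ general affine linear equations on $h$. Together with the tangency conditions this is a square system with at least $\deg Y$ isolated solutions. Every equation has degree one in $h$ and involves at most one $\xi_i$. The two equations at the $j$-th conjugate in the $i$-th chain have degree at most $dq^j$ in $\xi_i$. If the $i$-th chain has length $l_i$, the multihomogeneous B\'ezout theorem gives
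$$\deg Y\le\prod_{i\notin S}2d\,(1+q+\ldots+q^{l_i-1})\le(2d)^tq^T\le(2d)^aq^{D/2}.$$

Identify $K$ with $\F_q^D$. The indicator function of each $f\in K$ is a polynomial $\chi_f$ over $\F_q$ of degree at most $(q-1)D$. As $f$ and $g$ range over the polynomials under consideration, the matrix $(\chi_f(g^*))$ is congruent to the identity modulo $\fm$. So their indicator polynomials are linearly independent on $Y$, and \eqref{eq:chardin} bounds their number. Summing over the multiplicities, the total number of $f$ is at most
$$q^{\delta n}(2d)^aq^{D/2}\binom{(q-1)D+(d+3)a}{(d+3)a}\le q^{D/2}\exp\bigl(O(n\delta\log(2/\delta))\bigr).$$
This holds for all $n$ which are large in terms of $q,d,\delta$. Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\section{Small box model - the Galois group}\label{sec:galois}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in\cF_{d,n}$ be irreducible and not among the exceptions of Lemma \ref{lem:imprim}. Then $G_f$ is primitive, and $f$ is regular as a member of $\cF_{d',n}$, where $d'=\deg_xf\in[1,d]$. Suppose that $f$ is not exceptional in that family. Its Galois group over $\Fb(x)$ is then a normal subgroup of $G_f$ containing a transposition. A primitive group containing a transposition is $S_n$ by Jordan's theorem, and a normal subgroup of $S_n$ containing a transposition is $S_n$. So both groups equal $S_n$.

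Now apply Theorem \ref{thm:exc} for each $d'\le d$, and note that $d/2+1\le\frac34(d+1)$. We obtain
\begin{equation}\label{eq:bad}
\#\{f\in\cF_{d,n}\text{ irreducible}:\ \mathrm{Gal}(f/\Fb(x))\ne S_n\}\le q^{\frac34(d+1)n+o(n)}.
\end{equation}
By \eqref{eq:content} and Lemma \ref{lem:reducible}, $f$ is irreducible with probability at least $1-q^{-d}-o(1)$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vdw}]
The polynomials with $G_f\ne S_n$ fall into three classes. Those with $\con_x(f)\ne1$ have probability $q^{-d}$, by \eqref{eq:content}. The reducible ones with $\con_x(f)=1$ have probability $c_{q,d}q^{-n}+O(n^2q^{-2n})$ for $d\ge3$, by Lemma \ref{lem:reducible}. The rest are irreducible and have probability at most $q^{-(d+1)n/4+o(n)}$, by \eqref{eq:bad}. Adding the three contributions gives both assertions.
\end{proof}

\section{The reducible case}\label{sec:red}

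\begin{proof}[Proof of Theorem \ref{thm:red}]
Write $f=cg$ with $c=\con_x(f)$, and let $m=\deg_yg$. If $m=0$, the group is $C$ and there is no failure. Let $m\ge1$.

If $g$ has Galois group $S_m$ over $\Fb(x)$, its splitting field is linearly disjoint from every constant field extension of $\F_q(x)$. The splitting field of $f$ is then Galois with group $C\times S_m$. If $g$ is reducible, the splitting field of $f$ has degree less than $|C|\,m!$, so failure occurs. By Lemma \ref{lem:reducible} and \eqref{eq:bad}, for each $c$ of degree $n-m$ and each $\varepsilon>0$ the number of $g$ giving a failure is therefore
$$c_{q,d}q^{dm}+O_\varepsilon\bigl(q^{(d+1-\theta_d+\varepsilon)m}\bigr).$$
Multiply by the number $q^{n-m}$ of choices of $c$ and sum over $1\le m\le n$. Since $d+1-\theta_d>1$, the result is
$$\frac{c_{q,d}}{1-q^{1-d}}\,q^{dn}+O_\varepsilon\bigl(q^{(d+1-\theta_d+\varepsilon)n}\bigr).$$
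Dividing by $q^{(d+1)n}$ completes the proof.
\end{proof}

\end{document}
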